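\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Quadric bundle structures and their jumping loci}
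\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety with an unsplit covering family of rational curves whose variety of minimal rational tangents is a hyperquadric of dimension $n-2>0$ in its linear span. We show that the associated quotient is a quadric bundle wherever its fibers have dimension $n$, and we bound from below the size of the other fibers. In particular, for $n\ge7$ the whole of $X$ is a quadric bundle as soon as $\dim X\le 2n+1$. Our bounds are optimal for every $n\neq6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a covering family of rational curves on a smooth complex projective variety $X$, and suppose that $H$ is \emph{unsplit}, that is, proper. The tangent directions to the curves from $H$ at a general point $x$ form the \emph{variety of minimal rational tangents} $\cC_x\subset\p(T_xX)$. When $\cC_x$ is a quadric, Araujo determined the structure of $X$ in codimension one.

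\begin{thm}[{\cite[Main Theorem]{Ara}}]\label{araujo}
Suppose that $\cC_x$ is a hyperquadric of dimension $n-2>0$ in its linear span for general $x\in X$. Then, outside some closed subset of codimension at least $2$, $X$ is a quadric bundle of relative dimension $n$ over a smooth base, and the curves from $H$ are lines on its fibers.
\end{thm}

The theorem does not identify the closed subset, and does not say when it is empty. There is an obvious set that has to be removed. Write $[x]$ for the \emph{class} of $x$, the set of points joined to $x$ by chains of curves from $H$. The \emph{jumping locus} of $H$ is
$$
B=\{x\in X \mid \dim [x]>n\}.
$$
It is closed of codimension at least $2$ by \cite{BCD}. We prove that nothing else has to be removed, and that $B$ cannot have both small codimension and small classes. Set
$$
d_3=6,\quad d_4=9,\quad d_5=10,\quad d_6=13,\qquad d_n=2n+2\ \text{ for } n\ge7 .
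$$
A \emph{quadric bundle} is a flat projective morphism whose fibers are isomorphic to hyperquadrics, of any rank.

\begin{mainthm}
Let $H$ be an unsplit covering family of rational curves on a smooth complex projective variety $X$. Suppose that, for general $x\in X$, $\cC_x$ is a hyperquadric of dimension $n-2>0$ in its linear span.
\begin{enumerate}
\item There is a quadric bundle $X\setminus B\to Y^\circ$ over a smooth quasi-projective variety whose fibers are the classes of dimension $n$.
\item For every irreducible component $B_0$ of $B$ and every $x\in B_0$,
$$
\dim [x]+\codim_X B_0\ \ge\ d_n .
$$
\item If $\dim X<d_n$, then $B=\emptyset$, and $X$ is a quadric bundle over a smooth projective variety.
\end{enumerate}
For every $n\neq6$ there are examples with $\dim X=d_n$ and $B\neq\emptyset$, so that \textup{(2)} and \textup{(3)} are optimal.
\end{mainthm}

\begin{remarks}
{\bf (1)} For $n=6$ our smallest example has dimension $14$. So the optimal constant is $13$ or $14$, and we do not decide which.

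\noindent{\bf (2)} The locus $B$ can have codimension $2$ for every $n$ (Example~\ref{ex-grass}). Reducible and nonreduced fibers must be allowed in (1), as the universal hyperquadric shows. By \cite{Ara} they do not occur in codimension one.

\noindent{\bf (3)} The theorem applies to an elementary Mori contraction $X\to Y$ of length $n\ge3$ whose general fiber is an $n$-dimensional quadric. For $n\ge7$, such a contraction is a quadric bundle whenever $\dim X\ge2\dim Y-1$. This is the range in which Beltrametti and Sommese conjectured that scrolls are equidimensional \cite[14.1.10]{BS}.

\noindent{\bf (4)} Earlier global results on quadrics assume that some ample line bundle has degree $1$ on $H$. Under this assumption, an equidimensional elementary contraction as above is a quadric bundle by \cite{ABW}. Embedded manifolds swept out by quadrics of dimension $n\ge[\frac{\dim X}2]+2$ are described in \cite{BI}. We assume neither such a line bundle nor the existence of a contraction. The analogue of (1) for contractions whose general fiber is a projective space is due to H\"oring and Novelli \cite{HN}, and we follow them in controlling degenerate fibers through their lines. Divisorial contractions with quadric fibers are studied in \cite{Dew}.
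\end{remarks}

In Section~\ref{s-quot} we reduce the Main Theorem to a statement about one component $B_0$ of the locus where $X$ is not a quadric bundle. In Section~\ref{s-lim} we show that limits of the general classes are again images of quadrics. In Section~\ref{s-model} we compare the blowup of $B_0$ with a family of such limits. In Section~\ref{s-diff} this comparison yields a semiample vector bundle on a quadric, whose Chern classes are studied in Section~\ref{s-proof}. Section~\ref{s-ex} contains the examples.

\begin{notation*}
We write $\p(V)$ for the space of lines in $V$. The bilinear form of a quadratic form $q$ is $\langle u,u'\rangle=q(u+u')-q(u)-q(u')$. Log discrepancies over $X$ are denoted by $A_X$. Local arguments take place in the analytic topology. From now on $X$, $H$ and $n$ are as in the Main Theorem, and $m=\dim X-n$.
\end{notation*}

\section{The rationally connected quotient}\label{s-quot}

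Recall that $H$ is an irreducible component of $\operatorname{RatCurves}^n(X)$. It carries a $\p^1$-bundle whose fibers are mapped birationally onto the curves from $H$ \cite[II.2]{Kol}. Since $H$ is proper, being joined by a chain of at most $k$ curves is a closed condition on pairs of points. Hence, on an irreducible subvariety of $X$, the function $\dim[x]$ takes its minimum at very general points.

By Theorem~\ref{araujo} the general class is a smooth $n$-dimensional quadric, and all its lines belong to $H$. By \cite[Proposition 1]{BCD}, there are a normal projective variety $Y$, an open subset $Y^\circ\subset Y$, and a proper surjective morphism $\pi:X\setminus B\to Y^\circ$ whose fibers are classes.

Let $B^+$ be the union of $B$ and of the fibers over the points near which $Y^\circ$ is singular or $\pi$ is not a quadric bundle. It is a proper closed subset of $X$ and a union of classes. We will prove the following.

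\begin{thm}\label{component}
Let $B_0$ be an irreducible component of $B^+$, of codimension $a+1$. Let $n+b$ be the dimension of the class of a very general point of $B_0$. Then $b\ge1$ and $a+b\ge d_n-n-1$.
\end{thm}

The first inequality gives $B^+=B$, which is (1), and the second gives (2). For (3), apply (2) to a component of maximal dimension and use $[x]\subset B$.

\section{Limits of quadrics}\label{s-lim}

Let $k\supset\C$ be an algebraically closed field, $R=k[[t]]$ and $K=k((t))$. Let $O$ be the valuation ring of the algebraic closure $\bar K$. We use the maximum principle \cite[6.2.1]{BGR}: the absolute value of a polynomial attains its maximum on any nonempty bounded subset of $\bar K^N$ defined by finitely many polynomial equations and inequalities $|P|\le1$.

\begin{defn}
An \emph{$H$-quadric} over a field is a morphism $f:Q\to X$ such that, over the algebraic closure, $Q$ is a smooth $n$-dimensional quadric and every line is mapped birationally onto a curve from $H$.
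\end{defn}

\begin{prop}\label{limit}
Let $f:Q\to X$ be an $H$-quadric over $K$. After adjoining a root of $t$, there is a relative quadric $\cQ\subset\p^{n+1}_R$, with generic fiber $Q$ and reduced special fiber $Q_0$, such that $f$ extends to a finite morphism $\cQ\to X_R$.
\end{prop}

\begin{proof}
We may work over $\bar K$. Write $Q=\{q=0\}\subset\p(V)$. After embedding $X$, the map $f$ is given by a tuple $F$ of forms of some degree $l$. For isotropic $u\in V$ set $\|u\|=\max_i|F_i(u)|^{1/l}$. The set $\{\|u\|\le1\}$ is bounded.

Let $P\subset V$ be an isotropic plane. Since $H$ is proper, $P$ has a basis in which $F|_P$ is integral, and its reduction is base point free and birational onto its image. Using elementary divisors to change the basis, we deduce:
\begin{itemize}
\item[(a)] $\|\cdot\|$ is an ultrametric norm on $P$.
\item[(b)] In any basis of $P$, scale $F|_P$ so that it is integral with nonzero reduction. Then the reduction is either base point free and birational onto its image, or a constant vector times the $l$-th power of a linear form.
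\end{itemize}

\emph{Step 1: the lattice.} Choose isotropic $v,w$ with $\|v\|=\|w\|=1$ maximizing $|\langle v,w\rangle|$, and scale $q$ so that $\langle v,w\rangle=1$. Then $|\langle u,u'\rangle|\le\|u\|\|u'\|$ for all isotropic $u,u'$. Set $W=\{v,w\}^\perp$ and write $u=\alpha v+\beta w+z$ with $z\in W$. Thus $q(u)=\alpha\beta+q(z)$, and $\|u\|\ge|\alpha|,|\beta|$ if $u$ is isotropic. Set
$$
D=\big\{z\in W\ \big|\ \|w+z-q(z)v\|\le1,\ \|v+z-q(z)w\|\le1\big\}.
$$
This is a bounded neighborhood of $0$, on which $|q|\le1$.

If $y\in W$ is isotropic and $\|y\|\le1$, then $D+y\subset D$. Indeed, replacing $z$ by $z+y$ adds to $u=w+z-q(z)v$ the isotropic vector $y-\langle u,y\rangle v$. This vector is orthogonal to $u$, and has norm at most $1$ by (a). Apply (a) again, and argue in the same way with $v$ and $w$ exchanged.

By the maximum principle, among the lattices contained in $D$ there is one, $L$, of maximal volume. By the previous paragraph $L$ contains every isotropic $y\in W$ with $\|y\|\le1$. Let $\cQ=\{\alpha\beta+q(z)=0\}$ be the model defined by $Ov\oplus Ow\oplus L$. Its special fiber is reduced, so $\cQ$ is normal. The tuple $F$ is integral on the charts $\alpha\ne0$ and $\beta\neq0$, hence on $\cQ$. So we may assume that $F$ has coefficients in $O$ and no monomial divisible by $\alpha\beta$. It suffices to show that its reduction $\bar F$ has no base point on $Q_0$.

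\emph{Step 2: position of a base point.} Suppose there is one. It satisfies $\alpha=\beta=0$, since $\|u\|\ge|\alpha|,|\beta|$. Write $q|_L=\varepsilon g$, with $g$ integral and $\bar g\neq0$. Points of $\{\bar g=0\}$ lift to primitive isotropic vectors of $L$, and these have norm at least $1$. So $\bar g\neq0$ at the base point, and therefore $|\varepsilon|<1$. We may then write $L=L'\perp Oe_n$, where $e_n$ reduces to the base point and $q(e_n)=\varepsilon$.

The tuple $\bar F$ involves the coordinate dual to $e_n$, for otherwise $L'\oplus O\lambda e_n\subset D$ for some $|\lambda|>1$. By symmetry we may assume that this is so on $\{\beta=0\}$. Take $y\in L'$ with general reduction, and write
$$
\bar F(\alpha v+sy+e_n)=\sum c_{ij}\,\alpha^is^j .
$$
Then $c_{00}=0$, some $c_{0j}$ is nonzero, and some $c_{ij}$ with $i+j<l$ is nonzero.

\emph{Step 3: lines near the base point.} Choose $\lambda\in O$ with $\lambda^2\varepsilon=-q(y)$. For $|\varepsilon|<|\alpha_0|<1$, the vectors
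$$
u(s)=\alpha_0(\lambda s+1)\,v+\frac{\varepsilon}{\alpha_0}(\lambda s-1)\,w+sy+e_n
$$
parametrize a line on $Q$. The reduction of $F(u(s))$ is $\sum c_{0j}s^j$. By (b), $c_{0j}\ne0$ exactly for $j=l$. Hence
$$
\max\{(l-j)/i \mid c_{ij}\neq0,\ i>0\}=p/p'>1,
$$
with $p,p'$ coprime. In particular $p\ge2$. Take $\alpha_0=\delta^p$, with $|\delta|<1$ close to $1$. The reduction of $\delta^{-p'l}F(u(\delta^{p'}s))$ is then
$$
\sum_{pi+p'j=p'l}c_{ij}s^j .
$$
It contains $s^l$ and at least one other monomial, and all its exponents are congruent to $l$ modulo $p$. So it is neither birational nor a vector times an $l$-th power. This contradicts (b).
\end{proof}

\begin{lemma}\label{reflection}
In Proposition~\ref{limit}, let $\gamma\neq\mathrm{id}$ be an automorphism of finite order of $Q_0$ with $f\circ\gamma=f$. Then $\gamma$ is a reflection whose center is not on $Q_0$.
\end{lemma}

\begin{proof}
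A line that lifts to the generic fiber is mapped birationally by $f$. So if it is $\gamma$-invariant, it is pointwise fixed.

Suppose $Q_0$ has rank at least $3$. Its scheme of lines has the expected dimension $2n-3$, so every line lifts. Hence no isotropic plane is spanned by eigenvectors with distinct eigenvalues. Each eigenspace is orthogonal to all eigenspaces but at most one, and at most two eigenspaces pair nontrivially with themselves. Call an eigenspace null if it contains a nonzero isotropic vector. The others are anisotropic lines, so there are at most two of them. Two distinct null eigenspaces must be lines paired with each other, which forces $n+2\le4$. So there is exactly one null eigenspace. It pairs nontrivially with itself because the rank is at least $3$. Thus there is just one other eigenspace, an anisotropic line.

Suppose $Q_0$ is a union of two hyperplanes meeting along $\Lambda$. Write $\cQ=\{\alpha\beta+\varepsilon g(z)=0\}$ with $\bar g\neq0$. Every line of $Q_0$ meeting $\{\bar g=0\}\subset\Lambda$ lifts. It follows that $\gamma$ is the identity on $\Lambda$, and then on each hyperplane that it preserves. So $\gamma$ exchanges the two hyperplanes and $\gamma^2=\mathrm{id}$, as required.
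\end{proof}

\begin{cor}\label{dvr}
Let $Q\subset X_K$ be an embedded $H$-quadric. The normalization of its closure in $X_R$ is a relative quadric in $\p^{n+1}_R$.
\end{cor}

\begin{proof}
It is the quotient of the model $\cQ$ of Proposition~\ref{limit} by a cyclic Galois group. Choose homogeneous coordinates that are eigenvectors. Dividing by the subgroup acting trivially on $Q_0$ gives again a relative quadric with special fiber $Q_0$. By Lemma~\ref{reflection}, the remaining group is trivial, or acts by $(s,x_0)\mapsto(-s,-x_0)$ on $\{x_0^2+q'(x_1,\dots,x_{n+1})=0\}$, where $s^2=t$ and $q'$ is defined over $R$. In the latter case the quotient is $\{y^2+tq'=0\}$, with $y=sx_0$.
\end{proof}

\section{The family of quadrics over a component}\label{s-model}

We fix $B_0$, $a$ and $b$ as in Theorem~\ref{component}.

\begin{notation}\label{setup}
Let $v$ be the order of vanishing along $B_0$. It is nontrivial on $\C(Y)$, because $B_0$ misses the generic fiber of $\pi$, which is proper. So it restricts to a multiple of the valuation of a divisor $T=\{t=0\}$ on a smooth model $Y'$ of $Y$. Let $X'$ be the normalization of the graph of $X\dashrightarrow Y'$, with projections
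$$
e:X'\to X,\qquad \pi':X'\to Y',\qquad\text{and set } E=\{t=0\}\subset X'.
$$
By Corollary~\ref{dvr}, the geometric generic fiber of $E\to T$ is a quadric. After passing to an \'etale neighborhood of the generic point of $T$, which does not affect discrepancies, we may write
$$
X'=\Big\{\sum_{i=0}^{n+1} t^{k_i}x_i^2=0\Big\}\subset\p^{n+1}\times Y',\qquad 0=k_0\le k_1\le\cdots,
$$
where $k_1\le1$ by normality. Thus $E=Q\times T$ for a quadric $Q$, whose rank we call $r$. Set
$$
\Lambda=\{x_0=\dots=x_{r-1}=0\},\qquad g=\sum_{k_i=1}x_i^2,\qquad G=\{g=0\}\subset\Lambda .
$$
The singular locus of $X'$ is $G\times T$. We identify $Q$ with the fiber over a very general point $o\in T$. The map $f=e|_Q$ is finite.

Any two points of a general fiber of $\pi'$ are joined by two lines. So every fiber is mapped into one class. The center of $v$ on $X'$ dominates both $T$ and $B_0$. Hence $e(E)\subset B^+$, and $f(Q)$ lies in a class of dimension $n+b$. Moreover, if $E_1$ is a component of $E_{\rm red}$ containing the center of $v$, then $e(E_1)$ is dense in $B_0$.
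\end{notation}

Recall that a divisor over $X$ whose center has codimension $c$ has log discrepancy at least $c$, with equality only for the divisor obtained by blowing up the center.

\begin{lemma}\label{corank}
We have $K_{X'}=e^*K_X+aE$. For $p\in G$ we have $\dim\ker de_p\le a$. If equality holds and $\ker de_p$ is tangent to $\Lambda\times T$, then $dg$ is nonzero on $\ker de_p$.
\end{lemma}

\begin{proof}
The effective Cartier divisor $K_{X'}-e^*K_X$ is supported on $E$ and has degree zero on the fibers of $\pi'$. So it equals $a'E$ for an integer $a'\geq 0$. The hypersurface $X'$ is canonical. Indeed, for $r\ge2$ its singularities have the form $x_0^2+x_1^2=\phi$, with $\phi\neq0$ a function of the other variables. For $r=1$ it is the quotient of such a hypersurface by an involution that is free in codimension one. Therefore
$$
a+1=A_X(v)=A_{X'}(v)+a'v(t)\ge1+a'.
$$

Let $p\in G$ and $\mu=\dim\ker de_p$. Embed the germ $(X',p)$ over $X$ in $X\times\C^\mu$. It is cut out by $\mu$ equations. Their Jacobian matrix $J$ with respect to $\C^\mu$ has entries in $\m_p$, and $\det J$ is a unit times $t^{a'}$. The tangent cone of $X'$ at $p$ is defined by a quadratic form
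$$
x_0^2+\dots+x_{r-1}^2+t\,(dg+\text{const}\cdot t),
$$
so $t^{a'}\notin\m_p^{a'+1}$. Hence $\mu\le a'$.

If $r\ge2$, then $a'+1=A_X(E_1)\ge a+1$. If $r=1$, then $G\neq\emptyset$ and $E_1=\Lambda\times T\to B_0$ has relative dimension $a$, so $a\le\mu\le a'$. In both cases $a'=a$.

Finally, we may take one of the $\mu$ equations to have no linear part. The linear part of the corresponding row of $J$ is the polar of the above quadratic form along $\ker de_p$. If $\ker de_p$ is tangent to $\Lambda\times T$ and killed by $dg$, this polar is zero. Then $\det J\in\m_p^{\mu+1}$, and so $\mu<a$.
\end{proof}

\begin{lemma}\label{ample}
Suppose that $G\neq\emptyset$, and that for every $p\in G$ the space $\ker de_p$ has dimension $a$ and is tangent to $\Lambda\times T$. Then $G$ is a smooth hyperquadric in $\Lambda$, and $a>\dim G$.
\end{lemma}

\begin{proof}
The kernels form a subbundle $\cK\subset(T_\Lambda\oplus\cO^{m-1})|_G$. By Lemma~\ref{corank}, $dg:\cK\to\cO_G(2)$ is surjective. So $G$ is smooth and $\cK^*(2)$ has a nowhere vanishing section. The bundle $\Omega_\Lambda(2)\oplus\cO(2)^{m-1}$ is globally generated, and the only curves contracted by its tautological linear system are the tangent lifts of lines in $\Lambda$. None of these lies in $\p(\cK)$, since $f$ is finite. Hence $\cK^*(2)$ is ample. Its top Chern class vanishes, so $a>\dim G$ by the Bloch--Gieseker theorem \cite[\S8.2]{Laz}.
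\end{proof}

Set $\Omega=\Omega_{X'/X}$. It is locally the cokernel of an injective square matrix $J$ as above. So it is a Cohen--Macaulay sheaf supported on $E$.

\begin{lemma}\label{nontrivial}
There are no functions $u_1,\dots,u_a$ on $(Y',o)$ such that, near $Q$, $\Omega$ is a free $\cO_E$-module with basis $du_1,\dots,du_a$. In particular $a\ge1$.
\end{lemma}

\begin{proof}
Suppose there are. Then $(e,u):X'\to X\times\C^a$ is unramified near $Q$, with trivial conormal bundle $t\cO^a$. The conormal bundle of $Q$ in $X'$ is also trivial, $u$ is constant on $Q$, and $H^1(Q,\cO_Q)=0$. Hence $f:Q\to X$ is an unramified local complete intersection morphism with trivial normal bundle. Its deformations are unobstructed. They form a quadric bundle $\cQ\to(S,0)$ over a smooth germ of dimension $m$, and $\cQ\to X$ is \'etale.

Divisors on $X$ pulled back from $Y$ have degree zero on the curves from $H$, hence on the fibers of $\cQ\to S$. So a fiber whose image meets $X\setminus B$ is mapped into a fiber of $\pi$. A curve from $H$ meeting $f(Q)$ is a limit of lines on general fibers of $\pi$, and these fibers are images of fibers $\cQ_s$ with $s\to0$. So the curve lies in $f(Q)$. Thus $f(Q)$ is a class, and it is the support of a fiber of $\pi$.

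The induced map $S\to Y^\circ$ is quasi-finite. After shrinking, $\cQ$ is a finite \'etale cover of a neighborhood of $f(Q)$, and $Q_{\rm red}$ is the full preimage of $f(Q)$. The degree of the cover divides $\chi(\cO_{Q_{\rm red}})=1$. So $S\to Y^\circ$ is an open embedding and $\pi$ is a quadric bundle near $f(Q)$. This contradicts $f(Q)\subset B^+$.
\end{proof}

\begin{prop}\label{double}
If $r=1$, then $a\ge n$ and $b\ge1$. In particular Theorem~\ref{component} holds in this case.
\end{prop}

\begin{proof}
The map $\Lambda\times T\to B_0$ has relative dimension $a$. By Lemmas~\ref{corank} and~\ref{ample}, $G$ is smooth and $a\ge n$.

Suppose $b=0$. Then $\pi\circ e$ induces a map $T\to Y^\circ$ near $o$, and its fiber $T_0$ through $o$ is smooth of dimension $a$. We get finite maps $f_u:\Lambda\to f(Q)$ for $u\in T_0$. We claim that they differ only by automorphisms of $\Lambda\cong\p^n$.

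The double cover of $\Lambda$ branched along $G$ is the special fiber of the normalized base change of $X'$ by $\sqrt t$. So it is an $H$-quadric via each $f_u$. Apply Proposition~\ref{limit} at a point at infinity of a curve in $T_0$. The covering involution extends to the model. By Lemma~\ref{reflection} the quotient is $\p^n_R$, so the maps $f_u$ converge, up to automorphisms, to a finite map from $\p^n$. Now compose with a fixed finite map $f(Q)\to\p^n$. The finite endomorphisms of $\p^n$ of a given degree form an affine variety, on which $\mathrm{PGL}_{n+1}$ acts through the source with finite stabilizers. The orbit space is affine, so it contains no complete curve. This proves the claim.

By the claim, $\ker de_p$ projects isomorphically onto the tangent space of $T_0$ for every $p\in G$. Choose functions $u_1,\dots,u_a$ on $Y'$ restricting to coordinates on $T_0$. Near $G$ their differentials give a presentation
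$$
0\to\cA\xrightarrow{\ J\ }\cO_{X'}^a\to\Omega\to0,
$$
with $\cA$ locally free and $\det J$ a unit times $t^a$. The map $J$ vanishes on $\Lambda\times T$, so locally $J=tJ_1+x_0J_2$. Reducing the determinant modulo $x_0$, we see that $J_1$ defines an isomorphism $\cA|_G\cong\cO_G^a$. Modulo $t$, $J$ defines a map $\cA|_\Lambda\to\cO_\Lambda(-1)^a$ near $G$. If it vanished to finite order $j$ along $G$, we would get a nonzero map $\cO_G^a\to\cO_G(-1-2j)^a$, which is impossible. The same holds on nearby fibers, so $J$ is $t$ times an isomorphism.

Thus $\Omega\cong\cO_E^a$ near $G$. Since $\Omega$ is Cohen--Macaulay, it is killed by $t$ everywhere. The map $\cO_E^a\to\Omega$ is an isomorphism at all but finitely many points of $\Lambda$, because $G$ is ample. By depth it is an isomorphism near $Q$. This contradicts Lemma~\ref{nontrivial}.
\end{proof}

\section{The sheaf of relative differentials}\label{s-diff}

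From now on $r\ge2$. We prove Theorem~\ref{component} by induction on $a$. Every component of $E$ has log discrepancy $a+1$, so its center on $X$ has codimension at most $a+1$. If the codimension is smaller, then $f(Q)$ meets a component of $B^+$ of smaller codimension, and we are done by induction. So we assume that, at the general point of each component of $E$, the map $e$ is the blowup of a smooth center of codimension $a+1$.

Then $\Omega$ is generically isomorphic to $\cO_E^a$. Hence it is a maximal Cohen--Macaulay $\cO_E$-module of rank $a$. It is free at the smooth points of $E$. It is also free along $G$, where it has at most $a$ generators by Lemma~\ref{corank}. Set
$$
\cE=\Omega|_Q .
$$
This is a maximal Cohen--Macaulay sheaf on $Q$. Its non-free locus $\Sigma$ is a closed subset of $\Lambda$ disjoint from $G$, so it is finite. Since $f$ is generically unramified, the differentials of functions on $Y'$ generate $\cE$ at the generic points of $Q$.

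\begin{lemma}\label{local}
Let $y\in Q\setminus\Sigma$. There is a complete intersection germ $B_y=\{\phi_0=\dots=\phi_a=0\}\subset(X,f(y))$ such that $(X',y)$ is isomorphic over $X$ to a germ of
$$
\{\phi_i=w_i\phi_0,\ 1\le i\le a\}\subset X\times\C^a,
$$
with $E$ corresponding to $B_y\times\C^a$.
\end{lemma}

\begin{proof}
Embed $(X',y)$ in $X\times\C^a$ by functions $u_i$ whose differentials form a basis of $\Omega$. Let $I'\subset I$ be the ideals of $X'$ and $E$. The sheaf $\Omega_{E/X}$ is a quotient of $\cO_E^a$ of rank $a$, so it equals $\cO_E^a$. This means that $I$ is stable under the derivations $\partial/\partial u_i$. By Taylor's formula, $I$ is generated by functions on $X$. One of them, $\phi_0$, generates $t\cO_{X'}$. As $I'$ has $a$ generators, $I=(\phi_0,\dots,\phi_a)$ for suitable functions $\phi_i$ on $X$.

Write $\phi_i=w_i\phi_0$ on $X'$, and lift $w_i$ to $X\times\C^a$. Since $\phi_0$ is not a zero divisor on $X'$, Nakayama's lemma shows that the $\phi_i-w_i\phi_0$ generate $I'$. Their Jacobian matrix is $-\phi_0\,\partial w/\partial u$, and its determinant is a unit times $t^a$. So $\partial w/\partial u$ is invertible, and we may replace $u$ by $w$.
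\end{proof}

If $r=2$, this product structure shows that $\ker de_p$ is tangent to $\operatorname{Sing}E=\Lambda\times T$ for $p\in G$. By Lemma~\ref{ample},
\begin{equation}\label{ranktwo}
a\ge n-1\quad\text{if } r=2 .
\end{equation}
Let $T_Q\subset T$ be the closed set of points $u$ such that $e(Q\times\{u\})$ meets $f(Q)$. Then $Q\times T_Q$ is mapped into a class of dimension $n+b$, and the fibers of $e|_E$ have dimension $a$ near $Q\setminus\Sigma$. Hence
\begin{equation}\label{TQ}
\dim_oT_Q\le a+b .
\end{equation}

Let $Q'=Q$ if $\Sigma=\emptyset$. Otherwise let $Q'$ be a general hyperplane section of $Q$; it misses the finite set $f^{-1}(f(\Sigma))$. Let $\xi$ be the tautological class on $\p(\cE^*|_{Q'})$. The Segre class $s_j(\cE)$ is the pushforward of $\xi^{a-1+j}$, so that $c(\cE^*)s(\cE)=1$.

\begin{prop}\label{semiample}
The class $\xi$ is semiample. Set $M=Q'$ if $r\ge3$, and $M=Q'\cap\Lambda$ if $r=2$. Then $s_j(\cE|_M)=0$ for all $j>b$.
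\end{prop}

\begin{proof}
The ideal of $B_y$ is the kernel of $\cO_{X,f(y)}\to\cO_{E,y}$. So the normal spaces of the germs $B_y$ form a vector bundle $N$ on $Q\setminus\Sigma$. A point $p\in E$ near $y$ defines a normal vector $\sigma(p)$ to $B_y$ at $e(p)$, namely $\phi\mapsto(\phi/t)(p)$. By Lemma~\ref{local}, $(p,\tau)\mapsto\tau\sigma(p)$ is a local isomorphism over $B_y$ from $E\times\C^*$ to the normal bundle of $B_y$. Differentiating along the fibers gives $N\cong\cE^*\oplus\cO$. Inverting, we define a holomorphic map $\psi$ from a neighborhood of the zero section of $N$ to $T_Q\times\C^*$ by
$$
\psi(\nu)=(\pi'(p),\tau),\qquad\text{where } \nu\in N_y \text{ and } \tau\sigma(p)=\sigma(y)+\nu .
$$
It contracts the zero section to $(o,1)$. It is finite on each germ $(N_y,0)$, because $f$ is finite. The Taylor coefficients of $\psi$ along the fibers are therefore global sections of the bundles $\Sym^jN^*$, $j\geq1$, without common zeros on $\p(N)$. This proves the first assertion.

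Consequently the total space of $N|_M$ maps properly onto the affine cone
$$
W=\operatorname{Spec}\bigoplus_{j\geq 0}H^0(M,\Sym^jN^*),
$$
and $\psi$ factors through the germ of $W$ at its vertex. We claim that the map from this germ to $T_Q\times\C^*$ is finite.

Consider the projective set of pairs $(y,y')\in M\times Q$ with $f(y)=f(y')$, where we also require $y'\in\Lambda$ if $r=2$. For such a pair $y'\notin\Sigma$. The subset $Z$ where $B_y=B_{y'}$ is open. It is also closed. Indeed, if $r\ge3$, the germs are normal, hence irreducible. If $r=2$, each has two smooth branches, and both contain the images of the nearby points of $\Lambda$. In either case equality at a nearby pair forces equality at the given pair. So $Z$ is compact, and the holomorphic map $(y,y')\mapsto\sigma(y')-\sigma(y)\in N_y$ sends $Z$ to a finite subset of $W$. Its image contains $\psi^{-1}(o,1)\cap N|_M$ near the zero section. This proves the claim.

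By \eqref{TQ}, $\dim W\le a+b+1$. So $\xi$ has Iitaka dimension at most $a+b-1$ over $M$, and $\xi^{a+b}=0$ there.
\end{proof}

Next we examine the points $p\in\Sigma$. There $X'$ is smooth, and in suitable local coordinates $t$ is a quadratic form of rank $r$. We use the following facts.

\begin{say}[{\bf Matrix factorizations}]\label{mf}
Maximal Cohen--Macaulay modules without free summands on a complete hypersurface germ $\{\phi=0\}$ are the cokernels of reduced matrix factorizations. These are pairs $(P,P')$ of square matrices vanishing at the origin, with $PP'=P'P=\phi$.

{\bf (1)} Every reduced factorization of $\phi+xy$, where $\phi\neq0$ and $x,y$ are new variables, comes from a reduced factorization $(P,P')$ of $\phi$, its first matrix being $\left(\begin{smallmatrix}x&P\\P'&-y\end{smallmatrix}\right)$ \cite[Theorem 3.1]{Kn}.

{\bf (2)} Every reduced factorization of a nondegenerate quadratic form in $n+1$ variables is a direct sum of Clifford multiplications on spinor or half-spinor spaces. These have size $2^{[n/2]}$ \cite{BEH}.

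{\bf (3)} Let $P$ be a $j\times j$ matrix over a noetherian local ring whose $(\rho+1)$-minors vanish. If the ideal of $\rho$-minors is proper, then it has height at most $2j-2\rho+1$ \cite{Br}.
\end{say}

\begin{lemma}\label{vertex}
If $n\ge7$, $\Sigma\neq\emptyset$ and $r=n+1$, then $a+b\ge n+1$.
\end{lemma}

\begin{proof}
Here $\Sigma=\Lambda=\{p\}$. Near $p$ we have $X'=V\times T$, with $V=\C^{n+1}$, and $t$ is a nondegenerate quadratic form on $V$. Let $U=\ker de_p$, and let $\lambda:U\to V$ be the projection. We claim that $\lambda=0$.

Embed $X'$ in $X\times U$ and let $J$ be the Jacobian matrix with respect to $U$, a minimal presentation of $\Omega$. It vanishes along $\{p\}\times T$, because $o$ is general. So its linear part is a linear function $\gamma(v)$ of $v\in V$. By \ref{mf}(2), $\gamma$ is a direct sum of a zero matrix and at least one Clifford multiplication. Hence $\dim U\ge2^{[n/2]}$, and $\gamma(v)$ has rank at least $4$ for $v\neq0$. If $\gamma'$ is the companion matrix and $\varpi$ is the projection of $U$ onto its spinor part, then
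$$
\gamma'(v_1)\gamma(v_2)+\gamma'(v_2)\gamma(v_1)=\langle v_1,v_2\rangle\varpi .
$$
Let $w_i\in U$ and $v_i=\lambda(w_i)$. The symmetry of second derivatives gives $\gamma(v_i)w_j=\gamma(v_j)w_i$. Combining the two relations, we get
\begin{equation}\label{chr}
2\gamma'(v_1)\gamma(v_2)w_3=\varpi\big(\langle v_1,v_2\rangle w_3+\langle v_1,v_3\rangle w_2-\langle v_2,v_3\rangle w_1\big).
\end{equation}

Suppose $\lambda\neq0$. For $v\in\lambda(U)$ the symmetry shows that $\gamma(v)$ factors through $\lambda$, so $\dim\lambda(U)\ge4$. If $\lambda(U)$ contains an anisotropic vector $v_1$, choose $v_2\neq0$ in $\lambda(U)$ orthogonal to it. Then $\gamma'(v_1)\gamma(v_2)$ has rank at least $4$, while \eqref{chr} gives rank at most $2$. If $\lambda(U)$ is totally isotropic, then \eqref{chr} gives $\gamma'(v_1)\gamma(v_2)=0$ for independent $v_1,v_2$. This is impossible, since $\wedge^2V=\mathfrak{so}(V)$ acts faithfully on spinors and half-spinors. The claim follows.

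Since $o$ is general, the restriction of $e$ to $\{p\}\times T$ has a fiber of dimension $\dim U$ through $o$. This fiber lies in $T_Q$. By \eqref{TQ}, $a+b\ge2^{[n/2]}\ge n+1$.
\end{proof}

\begin{lemma}\label{rank}
If $\Sigma\neq\emptyset$ and $3\le r\le n$, then $a\ge n-3$.
\end{lemma}

\begin{proof}
Apply \ref{mf}(1) $k=[\frac{r-1}2]\ge1$ times to the non-free part of $\cE$ at $p\in\Sigma$. We reach a reduced factorization $(P,P')$, of some size $j$, of a quadratic form of rank $1$ or $2$, and $a\ge2^{k-1}j$. The corresponding hypersurface germ has dimension $n-2k$. Its punctured spectrum is connected, because $r\le n$. The cokernels of $P$ and $P'$ are summands of the restriction of $\cE$ to this germ, so they are locally free on the punctured spectrum. Their ranks are positive and add up to $j$. Thus $j\ge2$, and one of the matrices has constant rank $\rho\ge j/2$ there. By \ref{mf}(3), $n-2k\le j+1$. Therefore
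$$
a\ge j+2(2^{k-1}-1)\ge n-2k+2^k-3\ge n-3. \qedhere
$$
\end{proof}

\section{Chern classes and the proof of the Main Theorem}\label{s-proof}

We now exploit the identity $c(\cE^*)s(\cE)=1$, in the manner of Tango's study of maps to Grassmannians \cite{Ta}. Since $\cE|_{Q'}$ is nef, its Schur classes have nonnegative degree on every subvariety \cite[\S8.3]{Laz}. This applies to $c_j$, $s_j$, $c_1c_j-c_{j+1}$ and $s_1s_j-s_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{component}]
By Proposition~\ref{double} we may assume that we are in the situation of Section~\ref{s-diff}. Suppose that $b=0$ or $a+b<d_n-n-1$.

We first note that $s_j(\cE|_{Q'})=0$ for $j>b$. For $r\ge3$ this is Proposition~\ref{semiample}. For $r=2$, \eqref{ranktwo} shows that either $b=0$, or $b=1$ and $n\ge7$. Then $H^{2b+2}(Q')\to H^{2b+2}(Q'\cap\Lambda)$ is injective. So $s_{b+1}$ vanishes on $Q'$, and the higher Segre classes vanish by nefness.

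\smallskip
\emph{Step 1: $c_1(\cE|_{Q'})\neq0$.} The differentials of $a$ general functions on $Y'$ give an injection
\begin{equation}\label{sections}
\cO_Q^a\longrightarrow\cE .
\end{equation}
If $c_1(\cE|_{Q'})=0$, its determinant has no zeros on $Q\setminus\Sigma$. By depth \eqref{sections} is then an isomorphism, contradicting Lemma~\ref{nontrivial}. So $s_1=c_1\neq0$. Hence $b\ge1$, and $a+b<d_n-n-1\le n+1$.

\smallskip
\emph{Step 2: a first bound.} Let $\nu=\dim Q'$ and let $h$ be the hyperplane class. The rational cohomology of $Q'$ is $\mathbb Q[h]/(h^{\nu+1})$, plus one class $\eta$ with $h\eta=0$ when the rank is even. The class $\eta$ has codimension $\nu/2$ if $Q'$ is smooth, and larger codimension otherwise. Let $C(h)=\sum C_jh^j$ and $S(h)=\sum S_jh^j$ be obtained from $c(\cE)$ and $s(\cE)$ by discarding $\eta$. They are nonconstant polynomials of degrees at most $a$ and $b$. We have
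$$
C(-h)S(h)\equiv1\pmod{h^{\nu+1}},
$$
unless $Q'$ is smooth and $\eta$ occurs in both $c_{\nu/2}$ and $s_{\nu/2}$. It follows that
\begin{equation}\label{first}
a+b\ge\nu+1,\quad\text{or } Q' \text{ is smooth and } a=b=\nu/2 .
\end{equation}
As $\nu\geq n-1$, we get $a+b\ge n-1$, and $a+b\ge n$ if $n$ is even. This is a contradiction for $n\le6$. From now on $n\ge7$ and $a+b\le n$.

\smallskip
\emph{Step 3: the case $\Sigma=\emptyset$.} By \eqref{first}, $Q$ is smooth and $a=b=n/2\ge4$. Take for $\eta$ the difference of the two classes of maximal linear spaces, so that $\eta^2=(-1)^bh^n$. Write $s_b=S_bh^b+\beta\eta$. The identity $c(\cE^*)s(\cE)=1$ becomes the identity of polynomials
$$
C(-h)S(h)=1+(-1)^b\beta^2h^n .
$$
All roots have the same modulus, so $C_b=S_b=|\beta|>0$. The coefficient of $h^{n-1}$ then gives $C_{b-1}=S_{b-1}$. Moreover $s_b$ is a positive multiple of the class of a maximal linear space.

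Let $\Phi$ be a general fiber of the fibration of $\p(\cE^*)$ defined by $\xi$. It is smooth of dimension $b$ and finite over $Q$. The global sections of $\cE$ generate it at a general point $y$, so $\Phi$ meets $\p(\cE_y^*)$ at most once. Hence $\Phi$ is birational onto its image $\Phi'\subset Q$, whose class is proportional to $s_b$.

Such a subvariety is linear. This is a case of Schur rigidity \cite{Ho}, and we recall the argument. The variety $\Phi'$ misses the general member of one family of maximal linear spaces, so it is transversal to no member at any point. A non-isotropic $b$-dimensional subspace of $T_yQ$ is transversal to a general member through $y$, by a dimension count. So the affine cone over $\Phi'$ has maximal isotropic tangent spaces. For a local parametrization $z$ of the cone, $\langle\partial_i\partial_jz,\partial_kz\rangle$ is symmetric in $i,j$ and skew in $j,k$, hence zero. Thus the second fundamental form vanishes.

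Therefore $\Phi\cong\Phi'\cong\p^b$. The normal bundle of $\Phi$ and the class $\xi|_\Phi$ are trivial. By the Euler sequence, $c(T_\Phi)=c(T_Q)c(\cE^*)$ on $\Phi$, that is,
$$
S(h)\equiv\frac{(1+h)^{b+1}}{1+2h},\qquad C(h)\equiv\frac{1-2h}{(1-h)^{b+1}}\pmod{h^b}.
$$
This gives $S_{b-1}=\lceil b/2\rceil$ and $C_{b-1}=\frac1b\binom{2b-2}{b-1}$. These differ for $b\ge4$, a contradiction.

\smallskip
\emph{Step 4: the case $\Sigma\neq\emptyset$ and $b\ge2$.} By Lemma~\ref{vertex}, $\Sigma\neq\emptyset$ implies $r\le n$, so $Q'$ is singular. By Step 2, $a+b=n$ and $C(-h)S(h)=1+\beta h^n$ for some $\beta\neq0$. Hence $C_a,S_b>0$, and by nefness
\begin{equation}\label{pos}
C_j>0\ \text{ for } j\le a,\qquad S_j>0\ \text{ for } j\le b .
\end{equation}
By Lemma~\ref{rank} and \eqref{ranktwo}, $b\le3$. Write $S(h)=\prod(1+z_ih)$. The $z_i$ are distinct and have the same $n$-th power, and $C(h)\equiv1/S(-h)$ modulo $h^n$.

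If $b=2$, then $\zeta=z_1/z_2\neq1$ is a root of unity, and $2+\zeta+\zeta^{-1}=S_1^2/S_2$ is rational. So $\zeta$ has order $k\le6$. Then $C_{k-1}=(z_1^k-z_2^k)/(z_1-z_2)=0$, although $k-1\le5\le a$.

If $b=3$, the $z_i$ are $z,z\zeta,z\zeta^{-1}$, with $z$ real and $\zeta$ a nonreal root of unity. Both $z=S_2/S_1$ and $\zeta+\zeta^{-1}$ are rational, so $\zeta$ has order $k\in\{3,4,6\}$. Then $1/S(-h)$ is a polynomial of degree $k-3$ divided by $1-(zh)^k$. So $C_{k-2}=0$, although $k-2\le4\le a$.

Both cases contradict \eqref{pos}.

\smallskip
\emph{Step 5: the case $\Sigma\neq\emptyset$ and $b=1$.} As in Step 4, $a=n-1$. Also $c_j(\cE|_{Q'})=(S_1h)^j$ with $S_1>0$. Let $\cM$ be the cokernel of \eqref{sections}. It has depth at least $n-1$. We use Grothendieck's theorem that local complete intersections of dimension at least $4$ are parafactorial \cite[XI.3.13]{SGA2}. It shows that the determinant of \eqref{sections} defines a Cartier divisor $\Delta$ on all of $Q$.

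We claim that $\cM$ is cyclic at every point of $\Delta\cap Q'$. Let $Z\subset\p(\cE^*|_{Q'})$ be the common zero locus of the $a$ sections \eqref{sections}. It lies over $\Delta\cap Q'$. It is a union of connected fibers of the morphism defined by $\xi$, because the tautological bundle is torsion on them. Since $\xi^{a+1}=0$, these fibers have dimension at least $n-2$. They are finite over $Q'$, so each fiber in $Z$ covers a component of $\Delta\cap Q'$.

If the claim fails, then $Z$ contains a line over a point of $Q'$, hence infinitely many fibers. Two of them cover the same component $\Delta_1$. They are disjoint, so on a finite cover of $\Delta_1$ the bundle $\cE$ surjects onto a sum of two torsion line bundles. Then $c_{a-1}(\cE)\cdot\Delta_1=0$. This is absurd, since $a-1=\dim\Delta_1$.

So $\cM$ is an invertible $\cO_\Delta$-module outside a finite set. By depth and parafactoriality it is invertible on $\Delta$. Hence $\cE$, an extension of $\cM$ by $\cO_Q^a$, has finite projective dimension. Being maximal Cohen--Macaulay, it is locally free. This contradicts $\Sigma\neq\emptyset$.
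\end{proof}

As explained in Section~\ref{s-quot}, this proves parts (1)--(3) of the Main Theorem.

\section{Examples}\label{s-ex}

In each example $X$ is smooth and has a fibration whose general fiber is a smooth $n$-dimensional quadric. Some ample line bundle has degree $1$ on the lines of this quadric, so they define an unsplit family $H$ as in the Main Theorem. One special fiber has dimension greater than $n$. It is chain connected by limits of general fibers, so it is a class, and it is the jumping locus. The first three examples prove the optimality statement.

\begin{exmp}[$n\ge3$, $\dim X=2n+2$]
Let $X$ be the double cover of
$$
\Big\{\sum_{i=1}^{n+2}x_iy_i=0\Big\}\subset\p^{n+1}_{(x_1:\dots:x_{n+2})}\times\p^{n+2}_{(y_0:\dots:y_{n+2})}
$$
branched along a general divisor of type $(2,2)$. Project to $\p^{n+2}$. The fiber over $(1:0:\dots:0)$ is a quadric of dimension $n+1$.
\end{exmp}

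\begin{exmp}[$n=4$, $\dim X=9$]\label{ex-grass}
Let
$$
X=\{(U,(y_0:y))\mid y\in U\}\subset\operatorname{Gr}(3,5)\times\p(\C\oplus\C^5).
$$
The general fiber over $\p^5$ is the quadric $\operatorname{Gr}(2,4)$, and the fiber over $y=0$ is $\operatorname{Gr}(3,5)$.

The same construction applies to the variety of isotropic planes in a nondegenerate quadratic space of dimension $n+4$. It gives a fibration by $n$-dimensional quadrics over a quadric cone, with $\codim_XB=2$.
\end{exmp}

\begin{exmp}[$n=5$, $\dim X=10$, and $n=3$, $\dim X=6$]
Let $V=\C^5$, and identify $\wedge^4V$ with $V^*$. Let $(y_0:y)$ be coordinates on $\p^5=\p(\C\oplus\wedge^4V)$. Consider the $\p^{10}$-bundle over $\p^5$ with fiber coordinates $(z:\omega)\in\p(\C\oplus\wedge^2V)$, where $z$ has weight $-1$ and $\omega$ has weight $0$ under rescaling of $(y_0,y)$. Define $X$ in it by
$$
\iota_y\omega=0,\qquad\omega\wedge\omega=y_0z^2y .
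$$
Over $y\ne0$ this is the hypersurface $\operatorname{Pf}(\omega)=y_0z^2$, with $\omega\in\wedge^2\ker y$. It is smooth, and its general fiber is a $5$-dimensional quadric. The chart $y_0=z=1$ is the affine space $\wedge^2V$. Where $y_0=1$ and $\omega\neq0$, write locally $\omega=\omega_1+\omega_2$, with $\omega_1\neq0$ decomposable and $\omega_2$ in the second exterior power of a fixed complement to the plane of $\omega_1$. The equations say that $y$ vanishes on this plane, and they express $\omega_2$ in terms of $\omega_1$, $y$ and $z$. So $X$ is smooth of dimension $10$. The fiber over $y=0$ is the cone over $\operatorname{Gr}(2,5)$, of dimension $7$.

Now let $\C^*$ act on $V=\C^2\oplus\C^3$ with weights $1$ and $-1$. The conditions $\omega\in\C^2\otimes\C^3$ and $y\in\wedge^2\C^2\otimes\wedge^2\C^3$ define a component of the fixed locus in $X$. It is a smooth sixfold, fibered over $\p^3$ by $3$-dimensional quadrics. The fiber over $y=0$ is the cone over $\p^1\times\p^2$, of dimension $4$.
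\end{exmp}

\end{document}
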